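\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Vext}{V_{\rm ext}}
\newcommand{\eGP}{e_{\rm GP}}
\newcommand{\ao}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of optimal condensation]{A short proof of optimal condensation for trapped bosons in the Gross--Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

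\begin{abstract}
Nam, Napi\'orkowski, Ricaud and Triay proved that the ground state of a trapped Bose gas in the Gross--Pitaevskii regime has the Gross--Pitaevskii energy up to a bounded error, and a bounded expected number of excited particles. We give a short proof of their theorem. It requires no smallness of the scattering length, no smoothness of the trap and no a priori knowledge of condensation. We replace finitely many modes by a classical field, and then complete a square in the interaction around a function that carries the local phase of this field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At zero temperature, almost all particles of a dilute trapped Bose gas share a single one-body state. In the Gross--Pitaevskii regime, the expected number of particles outside this state even stays bounded as the system grows. The purpose of this paper is to derive this fact by an elementary argument.

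The model is the Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N\big(-\Delta_{x_j}+\Vext(x_j)\big)+\sum_{1\le i<j\le N}V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx),
\end{equation}
on $L^2(\R^3)^{\otimes_sN}$, with $N\ge2$ and $\Vext,V\ge0$. It is defined as the Friedrichs extension from the algebraic tensor power $C_c^\infty(\R^3)^{\otimes_sN}$, and $E_N$ denotes the bottom of its spectrum. The scattering length $\ao$ of $V$ is given by
\begin{equation}\label{eq:scat}
4\pi\ao=\inf\Big\{\int_{\R^3}\Big(|\nabla f|^2+\frac12V|f|^2\Big):\ \lim_{|x|\to\infty}f(x)=1\Big\}.
\end{equation}
Gross--Pitaevskii theory predicts the energy per particle
\begin{equation}\label{eq:eGP}
\eGP=\inf_{\|u\|_2=1}\mathcal E(u),\qquad \mathcal E(u)=\int_{\R^3}\big(|\nabla u|^2+\Vext|u|^2+4\pi\ao|u|^4\big).
\end{equation}
The positive minimizer $\phi$ of \eqref{eq:eGP} satisfies
\begin{equation}\label{eq:h}
h\phi=0,\qquad h:=-\Delta+\Vext+8\pi\ao\phi^2-\mu,\qquad \mu:=\eGP+4\pi\ao\|\phi\|_4^4.
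\end{equation}
We write $Q=\1-|\phi\rangle\langle\phi|$, and we denote by $\lambda>0$ the second eigenvalue of $h$.

The convergence $E_N/N\to\eGP$ is due to Lieb, Seiringer and Yngvason \cite{LSY-00}, and condensation in $\phi$ to Lieb and Seiringer \cite{LS-02,LS-06}. Optimal error bounds were first found on the torus, by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS-18,BBCS-20}. Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT} obtained them for trapped gases with small $\ao$. Brennecke, Schlein and Schraven \cite{BSS} then removed the smallness condition, for $V\in L^3$ and smooth traps of at most exponential growth. Nam and Triay \cite{NT} determined the excitation spectrum for $V\in L^1$. The last two works use quadratic and cubic unitary renormalizations, and they take the leading order condensation as an input.

For the homogeneous gas, several other proofs of condensation are available. Hainzl \cite{Hainzl} obtains the optimal rate for small interactions. Brennecke, Brooks, Caraci and Oldenburg \cite{BBCO}, building on \cite{Brooks}, treat large interactions without the optimal rate. For arguments based on localization to small boxes, see \cite{Fournais,Junge}.

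\subsection*{Main result}
We will prove the following statement.

\begin{theorem}[Optimal condensation]\label{thm:main}
Let $0\le\Vext\in L^\infty_{\rm loc}(\R^3)$ with $\Vext(x)\to\infty$ as $|x|\to\infty$. Let $0\le V\in L^1(\R^3)$ be radial and compactly supported. Then there is a constant $C$, independent of $N$, such that
\begin{equation}\label{eq:main-1}
|E_N-N\eGP|\le C
\end{equation}
and
\begin{equation}\label{eq:main-2}
H_N\ge N\eGP+\lambda\sum_{j=1}^NQ_{x_j}-C\qquad\text{on }L^2(\R^3)^{\otimes_sN}.
\end{equation}
\end{theorem}

Combining the two bounds gives the rate of condensation.

\begin{corollary}
Let $\Psi\in L^2(\R^3)^{\otimes_sN}$ be normalized, and let $\gamma_\Psi$ be its one-body density matrix, with $\Tr\gamma_\Psi=N$. Then
\[
0\le N-\langle\phi,\gamma_\Psi\phi\rangle\le\lambda^{-1}\big(\langle\Psi,H_N\Psi\rangle-E_N\big)+C.
\]
\end{corollary}

Theorem \ref{thm:main} contains \cite[Theorem 1]{NNRT}. That theorem assumes in addition that $\ao$ is small and that $\Vext\in C^1$ with $|\nabla\Vext|^2\le2\Vext^3+C$, and it has an unspecified positive constant in place of $\lambda$. We use the assumption $V\in L^1$ in both the lower and the upper bound. Thus we do not address the extension of the lower bound to hard cores, which is mentioned in \cite{NNRT} after the theorem.

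\subsection*{Proof strategy}
The lower bound imitates an identity for the functional $\mathcal E$. For $\|u\|_2=1$,
\[
\mathcal E(u)-\eGP=\langle u,hu\rangle+4\pi\ao\int\big(|u|^2-\phi^2\big)^2=\langle u,hu\rangle+4\pi\ao\int\Big|u^2-\phi^2\frac u{\overline u}\Big|^2 .
\]
In the many-body problem, the role of $u^2$ is played by the product $a_xa_y$ of two annihilation operators. We need a substitute for the phase $u/\overline u$, and we proceed in three steps.

\begin{itemize}
\item We use coherent states to replace a fixed number of low modes of $h$ by a classical field $z(x)$. This is the $c$-number substitution of \cite{LSY-05}, which was applied to finitely many modes in \cite{LS-06}. Since $\|V_N\|_1=O(N^{-1})$, it costs only $O(1)$.
\item We drop the non-negative term
\[
\frac12\iint V_N(x-y)\,\Big|(z(x)+a_x)(z(y)+a_y)-Nf(N(x-y))\,\phi(y)^2\frac{z(y)}{\overline{z(y)}}\Big|^2\dd x\dd y,
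\]
where $f$ minimizes \eqref{eq:scat} and $|X|^2=X^*X$. The remaining interaction terms of degree zero and one in $a_x$ cancel against the mean-field potential $8\pi\ao\phi^2$.
\item We are left with a quadratic Hamiltonian for the high modes. Its pairing kernel is bounded in operator norm uniformly in $z$, while its gap is as large as we wish. One more square bounds it from below.
\end{itemize}

Completing a square in the interaction is an idea of Brietzke, Fournais and Solovej \cite{BFS,FS}, and it is also the starting point of \cite{NNRT}. What seems to be new is the function around which we complete it. Its modulus does not depend on $z$, and this removes the smallness condition. Its slowly varying factor depends on $y$ alone, so the main trace is given by Plancherel's identity, without commutator estimates.

For the upper bound we use a pair state with exactly $N$ particles, of the type introduced by Girardeau and Arnowitt \cite{GA}. Annihilation operators act on it by an exact formula, from which the energy is read off. Neither bound uses a Bogoliubov transformation or a localization in space or in the particle number.

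\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:pre} collects the standard facts that we use. The lower bound is proved in Section \ref{sec:low} and the upper bound in Section \ref{sec:up}.

\section{Preliminaries}\label{sec:pre}

Constants $C$ depend only on $V$ and $\Vext$. We write $\|\cdot\|_p$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$ for the $L^p$, operator and Hilbert--Schmidt norms, and $\widehat g(p)=\int g(x)e^{-ip\cdot x}\dd x$.

\subsection{Scattering length}
By \cite[Appendix C]{LSSY}, the problem \eqref{eq:scat} has a radial minimizer $0\le f\le1$, with $2\Delta f=Vf$ and $\int Vf=8\pi\ao$. Put $f_N(x)=f(Nx)$. Gauss' law gives
\begin{equation}\label{eq:f}
|\nabla f_N(x)|\le\frac{\ao}{N|x|^2},\qquad 0\le1-f_N(x)\le\frac{\ao}{N|x|}.
\end{equation}
The function $U:=NV_Nf_N=2N\Delta f_N$ is non-negative, has integral $8\pi\ao$, and is supported in $\{|x|\le C/N\}$. Since $\|v(\cdot-y)-v\|_2\le|y|\,\|\nabla v\|_2$, we have
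\begin{equation}\label{eq:U-delta}
\|U*v-8\pi\ao v\|_2\le CN^{-1}\|\nabla v\|_2,\qquad v\in H^1(\R^3).
\end{equation}
Moreover, by Plancherel's identity,
\begin{equation}\label{eq:U-energy}
\frac14\int\frac{|\widehat U(p)|^2}{p^2}\frac{\dd p}{(2\pi)^3}=N^2\|\nabla f_N\|_2^2=N\|\nabla f\|_2^2 .
\end{equation}

\subsection{Gross--Pitaevskii theory}
By \cite[Theorem 2.1]{LSY-00}, the problem \eqref{eq:eGP} has a minimizer $\phi>0$, which is unique up to a phase and solves \eqref{eq:h}. The operator $h$ has compact resolvent and a non-degenerate, strictly positive ground state \cite[Theorems XIII.47 and XIII.67]{RS}. This ground state must be $\phi$, and hence $h\ge\lambda Q$ with $\lambda>0$. Testing $h\phi=0$ against $\phi|v|^2$ gives
\begin{equation}\label{eq:gsr}
\|h^{1/2}(\phi v)\|_2=\|\phi\nabla v\|_2\qquad\text{for bounded Lipschitz }v.
\end{equation}

Let $G=(h+\mu+1)^{-1}=(1-\Delta+\Vext+8\pi\ao\phi^2)^{-1}$. As the potential is non-negative, $G$ is dominated by the free resolvent, both as an operator and as a kernel:
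\begin{equation}\label{eq:G}
G\le(1-\Delta)^{-1},\qquad 0\le G(x,y)\le Y(x-y),\qquad Y(x)=\frac{e^{-|x|}}{4\pi|x|}.
\end{equation}
The kernel bound follows from the Feynman--Kac formula; see \cite{Simon}. Since $Y\in L^2$, the operator $G$ maps $L^2$ to $L^\infty$. Therefore all eigenfunctions of $h$ are bounded, including $\phi$.

\subsection{Fock space formalism}
For a closed subspace $\gK\subset L^2(\R^3)$, let $\cF(\gK)$ be the bosonic Fock space. We use the operators $a^*(g)=\int g(x)a_x^*\dd x$ and $a(g)=\int\overline{g(x)}a_x\dd x$, which satisfy
\begin{equation}\label{eq:ccr}
a(g)a^*(g)=\|g\|_2^2+a^*(g)a(g),\qquad a^*(g)a(g)=\dG(|g\rangle\langle g|).
\end{equation}
Expressions on $\cF(\gK)$ are understood as quadratic forms restricted from $\cF(L^2(\R^3))$. We set $\cN=\dG(\1)$, $\cN_+=\dG(Q)$ and $\Re X=(X+X^*)/2$. By \eqref{eq:h}, on the $N$-particle sector we have
\begin{equation}\label{eq:2nd}
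H_N-N\eGP=\dG(h)-8\pi\ao\int\phi(x)^2|a_x|^2\dd x+\frac12\iint V_N(x-y)|a_xa_y|^2\dd x\dd y+4\pi\ao N\|\phi\|_4^4 .
\end{equation}

\subsection{Coherent states}\label{sec:coh}
We follow \cite{LSY-05,LS-06}. Let $\gL$ be the complex span of real orthonormal functions $u_1,\dots,u_d$, and let $\gK=\gL^\perp$. The projection onto $\gL$ has kernel $L(x,y)=\sum_ju_j(x)u_j(y)$, and $\cF(L^2(\R^3))=\cF(\gL)\otimes\cF(\gK)$. For $z\in\gL$, the coherent state $|z\rangle=e^{-\|z\|_2^2/2}e^{a^*(z)}\Omega\in\cF(\gL)$, with $\Omega$ the vacuum, satisfies
\[
a(u_j)|z\rangle=\langle u_j,z\rangle|z\rangle,\qquad\int_\gL|z\rangle\langle z|\dd z=\1 .
\]
Here $\mathrm dz$ is $\pi^{-d}$ times the Lebesgue measure on $\gL\simeq\mathbb C^d$. We denote by $\Psi_z\in\cF(\gK)$ the partial inner product of $|z\rangle$ with a vector $\Psi$.

Let $X$ be a normally ordered polynomial in the $a_x^*$ and $a_x$. Define $X(z)$ on $\cF(\gK)$ by the substitution $a_x\mapsto z(x)+a_x$, $a_x^*\mapsto\overline{z(x)}+a_x^*$. By the two properties above, $\int|z\rangle\langle z|\otimes X(z)\dd z$ is obtained from $X$ by writing all the $a(u_j)$ to the left of all the $a^*(u_i)$. Restoring the normal order by Wick's theorem, we get
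\begin{equation}\label{eq:wick}
\int\langle\Psi_z,X(z)\Psi_z\rangle\dd z=\langle\Psi,(X+X_{\rm c})\Psi\rangle .
\end{equation}
Here $X_{\rm c}$ is the sum of all terms obtained from $X$ by replacing one or more pairs $(a_x^*,a_y)$ by the number $L(x,y)$. For a normalized $N$-particle vector $\Psi$, the choices $X=\1$ and $X=\cN$ give
\begin{equation}\label{eq:moments}
\int\|\Psi_z\|^2\dd z=1,\qquad\int\|z\|_2^2\,\|\Psi_z\|^2\dd z\le N+d.
\end{equation}

\section{Lower bound}\label{sec:low}

This section is devoted to the operator inequality \eqref{eq:main-2}.

\begin{lemma}[Lower bound]\label{lem:low}
For every normalized $\Psi\in C_c^\infty(\R^3)^{\otimes_sN}$,
\[
\langle\Psi,(H_N-N\eGP-\lambda\cN_+)\Psi\rangle\ge-C.
\]
\end{lemma}

We apply Section \ref{sec:coh} with
\begin{equation}\label{eq:L}
L=\1(h\le\Lambda+1),\qquad\Lambda=\lambda+\kappa+\frac{\kappa^2}4,\qquad\kappa=8\pi\ao\|\phi\|_\infty^2,
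\end{equation}
taking the $u_j$ to be real eigenfunctions of $h$. The space $\gL$ is finite dimensional, does not depend on $N$, and contains $\phi$. It lies in $H^1\cap L^\infty$, so that
\begin{equation}\label{eq:L-bounds}
|L(x,y)|\le C,\qquad\|\nabla z\|_2+\|\nabla(\phi^2z)\|_2\le C\|z\|_2\quad\text{for all }z\in\gL .
\end{equation}

Fix $\Psi$ as in Lemma \ref{lem:low}. Then $\Psi_z$ has at most $N$ particles. It is a finite sum of tensor products of bounded functions in the form domain of $h$, and the coefficients are polynomials in $\overline z$ times a Gaussian. Hence all the integrals below converge absolutely.

\subsection{Reduction to a quadratic Hamiltonian}
Let $\bH$ be the right side of \eqref{eq:2nd} minus $\lambda\cN_+$, regarded as a form on Fock space. Since $h$ and $Q$ commute with $L$, and $Q=\1$ on $\gK$,
\begin{equation}\label{eq:Hz}
\begin{split}
\bH(z)={}&\langle z,(h-\lambda Q)z\rangle+\dG(h-\lambda)-8\pi\ao\int\phi(x)^2|z(x)+a_x|^2\dd x\\
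&+\frac12\iint V_N(x-y)\big|(z(x)+a_x)(z(y)+a_y)\big|^2\dd x\dd y+4\pi\ao N\|\phi\|_4^4 .
\end{split}
\end{equation}

\begin{lemma}[Cost of the substitution]\label{lem:sub}
We have
\[
\int\langle\Psi_z,\bH(z)\Psi_z\rangle\dd z\le\langle\Psi,\bH\Psi\rangle+C.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:wick}, the integral equals
\[
\langle\Psi,\bH\Psi\rangle+\Tr\big(L(h-\lambda Q-8\pi\ao\phi^2)L\big)+\frac12\iint V_N(x-y)R(x,y)\dd x\dd y,
\]
where
\begin{align*}
R(x,y)={}&L(x,x)\|a_y\Psi\|^2+L(y,y)\|a_x\Psi\|^2+2L(x,y)\Re\langle a_x\Psi,a_y\Psi\rangle\\
&+L(x,x)L(y,y)+L(x,y)^2 .
\end{align*}
The trace is at most $d(\Lambda+1)$. From \eqref{eq:L-bounds} and $L(x,y)^2\le L(x,x)L(y,y)$ we get
\[
R(x,y)\le C\big(\|a_x\Psi\|^2+\|a_y\Psi\|^2+L(x,x)\big).
\]
So the double integral is at most $C\|V_N\|_1(2N+d)\le C$.
\end{proof}

For $z\in\gL$ we define
\begin{equation}\label{eq:sigma}
\sigma=\phi^2\,\frac z{\overline z},\qquad K(x,y)=U(x-y)\sigma(y),
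\end{equation}
with $z/\overline z:=1$ where $z$ vanishes. No regularity of $\sigma$ will be needed. We only use
\[
|\sigma|=\phi^2,\qquad\overline\sigma z=\phi^2\overline z .
\]
The relevant quadratic Hamiltonian on $\cF(\gK)$ is
\[
\bH_{\rm Bog}(z)=\dG(h-\lambda-\kappa)+\Re\iint\overline{K(x,y)}\,a_xa_y\dd x\dd y .
\]

\begin{lemma}[Completing the square]\label{lem:square}
Suppose that $\Psi_z\ne0$, and let $\langle\cdot\rangle$ denote the expectation in $\Psi_z/\|\Psi_z\|$. Then
\[
\langle\bH(z)\rangle\ge\langle\bH_{\rm Bog}(z)\rangle+N\|\nabla f\|_2^2\|\phi\|_4^4-C\big(1+N^{-1}\|z\|_2^2\big).
\]
\end{lemma}

\begin{proof}
We use $|X|^2\ge2\Re(\overline cX)-|c|^2$ with
\[
X=(z(x)+a_x)(z(y)+a_y),\qquad c=Nf_N(x-y)\sigma(y).
\]
Put $\beta(x)=\langle a_x\rangle$, and note that $\|\beta\|_2^2\le\langle\cN\rangle\le N$. Since $V_N\ge0$, the expectation of the quartic term in \eqref{eq:Hz} is at least
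\begin{equation}\label{eq:square}
\Re\int\Big(\overline\sigma\,(z+\beta)\,(U*z)+\beta\,\big(U*(\phi^2\overline z)\big)\Big)+\Re\iint\overline{K(x,y)}\langle a_xa_y\rangle\dd x\dd y-\frac N2\|\phi\|_4^4\int Vf^2 .
\end{equation}
In the first integral we replace both convolutions by multiplication with $8\pi\ao$. By \eqref{eq:U-delta} and \eqref{eq:L-bounds}, the error is at most
\[
CN^{-1}\|z\|_2\big(\|z\|_2+\|\beta\|_2\big)\le C\big(1+N^{-1}\|z\|_2^2\big).
\]
After this replacement, the first term in \eqref{eq:square} is
\[
8\pi\ao\int\phi^2\big(|z|^2+2\Re(\overline z\beta)\big)=8\pi\ao\int\phi(x)^2\big\langle|z(x)+a_x|^2\big\rangle\dd x-\big\langle\dG(8\pi\ao\phi^2)\big\rangle .
\]
It cancels the third term in \eqref{eq:Hz}, leaving only $-\dG(8\pi\ao\phi^2)\ge-\kappa\cN$. To conclude, we use $h-\lambda Q\ge0$ and $4\pi\ao-\frac12\int Vf^2=\|\nabla f\|_2^2$.
\end{proof}

\subsection{Lower bound for the quadratic Hamiltonian}

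\begin{lemma}\label{lem:bog}
For all $z\in\gL$ we have $\bH_{\rm Bog}(z)\ge-N\|\nabla f\|_2^2\|\phi\|_4^4-C$.
\end{lemma}

\begin{proof}
The operator with kernel $K(x,y)$ is $Kv=U*(\sigma v)$, so $\|K\|_{\rm op}\le\kappa$. Let $(v_j)$ be an orthonormal basis of $\gK$ with $hv_j=e_jv_j$, and set
\[
A_j=e_j-\Lambda\ge1,\qquad w_j=\overline{K^*v_j}.
\]

\subsubsection*{A second square}
On $\cF(\gK)$ we have $a_x=\sum_jv_j(x)a(v_j)$. By the choice of $\Lambda$ in \eqref{eq:L},
\[
\bH_{\rm Bog}(z)=\sum_j\Big(A_j\,a^*(v_j)a(v_j)+\Re\big(a(w_j)a(v_j)\big)\Big)+\frac{\kappa^2}4\cN .
\]
Expanding $|2A_ja(v_j)+a^*(w_j)|^2\ge0$ and using \eqref{eq:ccr}, we see that the $j$-th summand is at least
\[
-\frac{a(w_j)a^*(w_j)}{4A_j}\ge-\frac{\|w_j\|_2^2}{4A_j}-\frac14\dG(|w_j\rangle\langle w_j|).
\]
Bessel's inequality gives $\sum_j|w_j\rangle\langle w_j|\le\|K\|_{\rm op}^2\le\kappa^2$. Therefore
\begin{equation}\label{eq:bog-1}
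\bH_{\rm Bog}(z)\ge-\frac14\sum_j\frac{\|K^*v_j\|_2^2}{A_j}.
\end{equation}

\subsubsection*{Evaluation of the sum}
Since $A_j\ge1$ and $e_j+\mu+1=A_j+(\Lambda+\mu+1)$, we have
\[
\frac1{A_j}\le\frac1{e_j+\mu+1}+\frac C{(e_j+\mu+1)^2}.
\]
Thus the sum in \eqref{eq:bog-1} is at most $\Tr(K^*GK)+C\|GK\|_{\rm HS}^2$. By \eqref{eq:G} and \eqref{eq:U-energy},
\[
\Tr(K^*GK)\le\|(1-\Delta)^{-1/2}K\|_{\rm HS}^2=\|\sigma\|_2^2\int\frac{|\widehat U(p)|^2}{1+p^2}\frac{\dd p}{(2\pi)^3}\le4N\|\nabla f\|_2^2\|\phi\|_4^4 .
\]
By \eqref{eq:G} again, $|(GK)(x,y)|\le(Y*U)(x-y)\phi(y)^2$. Hence
\[
\|GK\|_{\rm HS}\le\|Y\|_2\|U\|_1\|\phi\|_4^2\le C.\qedhere
\]
\end{proof}

\subsection{Conclusion of the lower bound}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Lemmas \ref{lem:sub}, \ref{lem:square} and \ref{lem:bog}, followed by \eqref{eq:moments}, give
\[
\langle\Psi,\bH\Psi\rangle\ge-C-C\int\big(1+N^{-1}\|z\|_2^2\big)\|\Psi_z\|^2\dd z\ge-C.
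\]
By \eqref{eq:2nd}, this is the claim.
\end{proof}

Since $C_c^\infty(\R^3)^{\otimes_sN}$ is a form core for $H_N$, we obtain \eqref{eq:main-2}. In particular, $E_N\ge N\eGP-C$.

\section{Upper bound}\label{sec:up}

It remains to find an $N$-particle state with energy at most $N\eGP+C$.

\subsection{Construction of the trial state}
Fix $\ell>0$ with $4\pi\ao^2\ell\|\phi\|_\infty^2\le1/2$, and define
\[
\omega=\Big(1-f_N-\frac{\ao}{N\ell}\Big)_+ .
\]
By \eqref{eq:f}, this function is supported in $\{|x|\le\ell\}$ and satisfies
\begin{equation}\label{eq:omega}
|1-\omega-f_N|\le\frac CN,\quad|\nabla\omega|\le|\nabla f_N|,\quad\|\omega\|_2^2\le\frac{4\pi\ao^2\ell}{N^2},\quad\|\omega\|_1+\|\nabla\omega\|_1\le\frac CN .
\end{equation}
Let $k$ be the operator $kv=-Q\big(\phi\,(\omega*(\phi Qv))\big)$; similar kernels are used in \cite{NNRT,NT}. Its kernel is the real symmetric function
\[
k(x,y)=-\phi(x)\phi(y)\Big(\omega(x-y)-(\omega*\phi^2)(x)-(\omega*\phi^2)(y)+\int(\omega*\phi^2)\phi^2\Big).
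\]
We write $k_x=k(x,\cdot)$, which is orthogonal to $\phi$. From \eqref{eq:omega} we get $\|\omega*\phi^2\|_\infty\le C/N$, and hence
\begin{equation}\label{eq:k}
\big|k(x,y)+(1-f_N(x-y))\phi(x)\phi(y)\big|\le\frac CN\phi(x)\phi(y),\qquad\|k_x\|_2\le\frac CN\phi(x).
\end{equation}
The choice of $\ell$ ensures that
\begin{equation}\label{eq:k-HS}
N^2\|k\|_{\rm HS}^2\le N^2\|\phi\|_\infty^2\|\omega\|_2^2\le\frac12 .
\end{equation}

With $a_0=a(\phi)$, the trial state is
\begin{equation}\label{eq:trial}
\Psi=\frac{e^S\phi^{\otimes N}}{\|e^S\phi^{\otimes N}\|},\qquad S=\frac12\iint k(x,y)\,a_x^*a_y^*\,a_0^2\dd x\dd y .
\end{equation}
The exponential series terminates, and $\langle\phi^{\otimes N},e^S\phi^{\otimes N}\rangle=1$. Thus $\Psi$ is a well-defined $N$-particle state, and it is a finite linear combination of tensor products of $k$ and $\phi$. It belongs to $H^1$, and $|\Psi|$ is bounded by a multiple of $\phi^{\otimes N}$. Cutting off and mollifying shows that $\Psi$ lies in the form domain of $H_N$.

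\begin{lemma}[Upper bound]\label{lem:up}
The state \eqref{eq:trial} satisfies $\langle\Psi,H_N\Psi\rangle\le N\eGP+C$.
\end{lemma}

We will use two properties of $\Psi$. First, $\cN_+$ takes only even values on it. Second, the operator $a_x-\phi(x)a_0$ annihilates $\phi^{\otimes N}$, and its commutator with $S$ is $a^*(k_x)a_0^2$, which commutes with $S$. This gives the exact formula
\begin{equation}\label{eq:exact}
a_x\Psi=\phi(x)a_0\Psi+a^*(k_x)\Phi,\qquad\Phi:=a_0^2\Psi .
\end{equation}

\subsection{Conclusion of the upper bound}

\begin{proof}[Proof of Lemma \ref{lem:up}]
Let $n=\langle\Psi,\cN_+\Psi\rangle$. Then $\|\Phi\|\le N$ and $\langle\Phi,\cN_+\Phi\rangle\le N^2n$. If $B=BQ$ is a Hilbert--Schmidt operator with real kernel and $B_x=B(x,\cdot)$, then \eqref{eq:ccr} gives
\begin{equation}\label{eq:B}
\int\|a^*(B_x)\Phi\|^2\dd x=\|B\|_{\rm HS}^2\|\Phi\|^2+\langle\Phi,\dG(B^*B)\Phi\rangle\le N^2\|B\|_{\rm HS}^2+N^2\|B\|_{\rm op}^2\,n .
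\end{equation}

\subsubsection*{Number of excitations}
By \eqref{eq:exact}, \eqref{eq:B} and \eqref{eq:k-HS},
\[
n=\int\|a^*(k_x)\Phi\|^2\dd x\le\frac{1+n}2,\qquad\text{so}\quad n\le1 .
\]
The two vectors on the right side of \eqref{eq:exact} are orthogonal, because $\cN_+$ is even on the first and odd on the second. Hence
\begin{equation}\label{eq:up-1}
\|a_x\Psi\|^2\ge\phi(x)^2\|a_0\Psi\|^2\ge(N-1)\phi(x)^2 .
\end{equation}

\subsubsection*{One-body energy}
For $v\in L^2$, the function $\omega*(\phi Qv)$ is bounded and Lipschitz, since $\omega\in H^1$. So \eqref{eq:gsr} gives $\|h^{1/2}kv\|_2=\|\phi\,(\nabla\omega*(\phi Qv))\|_2$. By \eqref{eq:omega} and Young's inequality,
\begin{align*}
\|h^{1/2}k\|_{\rm op}&\le\|\phi\|_\infty^2\|\nabla\omega\|_1\le CN^{-1},\\
\|h^{1/2}k\|_{\rm HS}^2&\le\iint\phi(x)^2|\nabla\omega(x-y)|^2\phi(y)^2\dd x\dd y\le N^{-1}\|\nabla f\|_2^2\|\phi\|_4^4 .
\end{align*}
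We apply $h^{1/2}$ in the variable $x$ to \eqref{eq:exact}, which removes the first term. Then \eqref{eq:B} with $B=h^{1/2}k$ yields
\begin{equation}\label{eq:up-2}
\langle\Psi,\dG(h)\Psi\rangle\le N\|\nabla f\|_2^2\|\phi\|_4^4+C.
\end{equation}

\subsubsection*{Interaction energy}
Let $D_x=a^*(k_x)a_0$, so that \eqref{eq:exact} reads $a_x\Psi=(\phi(x)+D_x)a_0\Psi$. We use this formula twice, together with $[a_x,D_y]=k(x,y)a_0$ and $[a_0,D_x]=0$. The result is
\[
a_xa_y\Psi=\big(\phi(x)\phi(y)+k(x,y)\big)\Phi+\Theta_{x,y},\qquad\Theta_{x,y}=\big(\phi(x)D_y+\phi(y)D_x+D_yD_x\big)\Phi .
\]
For a vector $\xi$ with $N-2$ particles, \eqref{eq:ccr} and \eqref{eq:k} give
\[
\|D_x\xi\|+\|D_x^*\xi\|\le CN^{-1/2}\phi(x)\,\|(\cN_++1)^{1/2}\xi\| .
\]
In particular $\|D_x\xi\|\le C\phi(x)\|\xi\|$. Since $n\le1$, we also get $\|D_x\Phi\|+\|D_x^*\Phi\|\le CN^{1/2}\phi(x)$. Moreover, $\langle\Phi,D_x\Phi\rangle=0$ by parity. It follows that
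\[
\|\Theta_{x,y}\|^2\le CN\phi(x)^2\phi(y)^2,\qquad|\langle\Phi,\Theta_{x,y}\rangle|=|\langle D_y^*\Phi,D_x\Phi\rangle|\le CN\phi(x)\phi(y).
\]
Together with \eqref{eq:k} and $\|\Phi\|\le N$, this shows that
\[
\|a_xa_y\Psi\|^2\le\big(N^2f_N(x-y)^2+CN\big)\phi(x)^2\phi(y)^2 .
\]
By Young's inequality and $\|V_N\|_1\le C/N$, we conclude that
\begin{equation}\label{eq:up-3}
\frac12\iint V_N(x-y)\|a_xa_y\Psi\|^2\dd x\dd y\le\frac N2\|\phi\|_4^4\int Vf^2+C.
\end{equation}

\subsubsection*{Conclusion}
We insert \eqref{eq:up-1}, \eqref{eq:up-2} and \eqref{eq:up-3} into \eqref{eq:2nd} and find
\[
\langle\Psi,H_N\Psi\rangle-N\eGP\le N\|\phi\|_4^4\Big(\|\nabla f\|_2^2+\frac12\int Vf^2-8\pi\ao+4\pi\ao\Big)+C.
\]
The bracket vanishes by \eqref{eq:scat}.
\end{proof}

Lemma \ref{lem:up} gives $E_N\le N\eGP+C$. Together with Section \ref{sec:low}, this proves Theorem \ref{thm:main}.

\end{document}
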